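\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
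\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}

\title{Holomorphic $1$-forms on generic normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irregularity $q$ and the Du Bois invariant $b^{1,1}$ of a generic normal surface singularity with an arbitrary resolution graph. The irregularity is always zero, that is, every holomorphic $1$-form on the regular part extends to the resolution. The same is true for generic Gorenstein singularities. For $b^{1,1}$ we give a closed formula in terms of the graph, and we show that it is the sharp lower bound over all analytic structures. As an application we characterise the rational homology sphere graphs which support a counterexample, over a number field, to the question of Bass on $K_0$ of polynomial rings.
\end{abstract}

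\maketitle

\section{Introduction}

Let $(X,o)$ be a complex normal surface singularity and $\tX\to X$ a good resolution, with exceptional curve $E=\sum_{v\in\cV}E_v$ and resolution graph $\cT$. Most analytic invariants of $(X,o)$ are not determined by $\cT$, and a basic problem is to find their values for a generic analytic structure. For rational homology sphere links, Nagy and N\'emethi solved it for the geometric genus $p_g$, the cohomology of natural line bundles and the multiplicity \cite{NN2,NNm}. All of these invariants are governed by line bundles.

In this article we solve the problem for the two principal invariants attached to $1$-forms, the \emph{irregularity} \cite{Yau,Wahl} and the \emph{Du Bois invariant} \cite{St}:
\[
q=\dim\frac{H^0(\tX\setminus E,\Omega^1_{\tX})}{H^0(\tX,\Omega^1_{\tX})},
\qquad
b^{1,1}=h^1\big(\tX,\Omega^1_{\tX}(\log E)(-E)\big).
\]
Both lie between $0$ and $p_g$. For a weighted homogeneous singularity with central curve of genus $g$, both equal $p_g-g$, see \cite{Wahl}. For hypersurfaces, van Straten and Steenbrink \cite{SvS} expressed $q$ through the Gauss--Manin connection. Wahl \cite[\S4]{Wahl} treated several equisingular families of hypersurfaces, and found that the two invariants can drop to zero while $p_g>0$. To our knowledge their generic values have been known only for special graphs.

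We impose no condition on the graph: it may have cycles, and the genera $g_v$ of the curves $E_v$ are arbitrary. Generic structures are defined in section 3. Any resolution becomes generic after finitely many arbitrarily small deformations which preserve the graph.

\begin{thmA}
If the analytic structure of $\tX$ is generic, then $q=0$. In particular, every negative definite resolution graph supports a singularity on which all holomorphic $1$-forms of $X\setminus\{o\}$ extend to the resolution.
\end{thmA}

The Du Bois invariant, on the other hand, cannot always be deformed away. Let $L$ be the lattice of integral cycles supported on $E$, and set
\[
\fb(\cT)=\max_{l\in L,\ l\geq 0}\Big\{\,(l,l+E)+\sum_{v\in\cV}\max\big\{0,\ g_v-1+(l+E,E_v)\big\}\Big\}.
\]
The maximum exists because the intersection form is negative definite.

\begin{thmB}
Every singularity with resolution graph $\cT$ satisfies $b^{1,1}\geq\fb(\cT)$. If the analytic structure of $\tX$ is generic, then $b^{1,1}=\fb(\cT)$.
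\end{thmB}

A generic singularity is rarely Gorenstein, so the Gorenstein case requires a separate argument.

\begin{thmC}
If $\tX$ is the minimal good resolution of a Gorenstein singularity and it is generic among Gorenstein structures, then $q=0$. In particular, every numerically Gorenstein topological type supports a Gorenstein singularity with $q=0$.
\end{thmC}

Our deformations are deformations of the pair $(\tX,E)$, and they may lower $p_g$. We make no claim about the general member of a prescribed $p_g$-constant or $\mu$-constant stratum.

Bass \cite{Bass} asked whether $K_n(R)=K_n(R[t])$ implies $K_n(R)=K_n(R[t_1,t_2])$. Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} answered this negatively for $n=0$, using Wahl's surface $z^2+y^3+x^{10}+x^7y=0$. We say that a ring $R$ has \emph{type} $\cT$ if it is of finite type over a number field $k\subset\C$, and $\Spec(R\otimes_k\C)$ is an irreducible normal surface which is smooth outside one point, where it has a good resolution with graph $\cT$.

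\begin{thmD}
1) There is a ring $R$ of type $\cT$ with $K_0(R)=K_0(R[t])$ if and only if $\fb(\cT)=0$.

2) Assume that the link is a rational homology sphere. There is a ring $R$ of type $\cT$ with $K_0(R)=K_0(R[t])\neq K_0(R[t_1,t_2])$ if and only if $\fb(\cT)=0$ and $\cT$ is not rational.
\end{thmD}

\subsection{Ideas of the proofs}

We change the plumbing of $\tX$ and use the fact that, for a generic structure, sections on a large cycle have to follow the change. For natural line bundles this technique is due to Nagy and N\'emethi \cite{NN2}, and Nagy \cite{Nagy} applied it with a part of the structure held fixed. The resulting first order condition is analogous to the one of Arbarello and Cornalba \cite{AC} in Brill--Noether theory.

The bundle $\Omega^1_{\tX}$ is its own Serre dual, and the condition says that $\omega\otimes d\tau+\tau\otimes d\omega$ has no pole, where $\omega$ is a section and $\tau$ is a dual section. In contrast with the case of line bundles, there are two terms and they may cancel. We show that cancellation forces the leading residues of both forms to be nonzero. This contradicts negative definiteness except in one borderline case, which we exclude by the index formula of Camacho and Sad \cite{CS}, used in the manner of \cite{Cam}.

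\subsection{Structure of the article}

In section 2 we collect the facts about logarithmic forms that we need. In section 3 we define generic structures and derive the first order condition. In section 4 we prove Theorems A and B, and in section 5 we prove Theorem C. Section 6 contains the proof of Theorem D and examples.

\section{Preliminaries}

\subsection{The resolution}

We regard $\tX$ as a germ along $E$. The curves $E_v$ are smooth and $E$ has normal crossings. We write $\delta_v=(E-E_v,E_v)$ for the valency of $v$, $E_I=\sum_{v\in I}E_v$ for $I\subset\cV$, and $l_v$ for the $E_v$-coefficient of a cycle $l$. The anticanonical cycle is $Z_K$, and $\chi(l)=-(l,l-Z_K)/2$. We use negative definiteness in the following form:
\begin{equation}\label{eq:neg}
\text{if $Y>0$ is a real cycle, then $(Y,E_v)<0$ for some $v$ with $Y_v>0$.}
\end{equation}
Coherent sheaves on $\tX$ have no $H^2$. A holomorphic form on $\tX\setminus E$ is meromorphic along $E$, since the sheaves of reflexive differentials of $X$ are coherent.

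\subsection{Logarithmic forms}

Set $\cF=\Omega^1_{\tX}(\log E)$. For every $W\in L$ and $v\in \cV$ there is a residue sequence
\begin{equation}\label{eq:res}
0\to\Omega^1_{E_v}\otimes\cO_{E_v}(E-E_v-W)\to\cF(-W)|_{E_v}\xrightarrow{\ \Res_v\ }\cO_{E_v}(-W)\to0.
\end{equation}

At a smooth point of $E$ lying on $E_v$, choose coordinates $(x,z)$ with $E=\{z=0\}$. We always measure the order $\ord_v$ along $E_v$ in the logarithmic frames, that is, $dx,\ dz/z$ for $1$-forms and $\frac{dz}{z}\wedge dx$ for $2$-forms. If a $1$-form $\omega$ with poles only on $E$ has order $b$, then up to terms of higher order
\begin{equation}\label{eq:lead}
\omega=z^b\Big(\theta(x)\,dx+\rho(x)\frac{dz}{z}\Big)+\cdots,
\qquad
d\omega=z^b\big(b\,\theta-\rho'\big)\frac{dz}{z}\wedge dx+\cdots.
\end{equation}
We call $\omega$ \emph{residue-free} along $E_v$ if $\rho\equiv0$. This means that $\Res_v$ kills the leading term, so it is independent of the coordinates. If $\omega$ is residue-free and $b\neq0$, then $\ord_v d\omega=b$.

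The next lemma is a form of the Camacho--Sad index formula \cite{CS}.

\begin{lemma}\label{lem:index}
Let $\kappa\in H^0(\cF|_{E_v})$, and let $c$ be the constant $\Res_v\kappa$. Then
\[
c\,E_v^2+\sum_{w\neq v}\ \sum_{p\in E_v\cap E_w}\Res_w\kappa(p)=0.
\]
\end{lemma}

\begin{proof}
Locally $\kappa=c\,dz/z+\vartheta$, where $z$ is an equation of $E_v$ and $\vartheta$ is a $1$-form on $E_v$ with at most simple poles at the singular points of $E$. Its residues are the numbers $\Res_w\kappa(p)$. Take a nonzero meromorphic section of the conormal bundle of $E_v$, and write it locally as $fz$. The forms $\vartheta-c\,df/f$ glue to a meromorphic form on $E_v$. The conormal bundle has degree $-E_v^2$, so the residue theorem gives the statement.
\end{proof}

\begin{lemma}\label{lem:pole}
If $\omega\in H^0(\tX\setminus E,\Omega^1_{\tX})$ does not extend holomorphically to $\tX$, then there is a vertex $v$ such that $\omega$ is residue-free along $E_v$ and $\ord_v d\omega=\ord_v\omega<0$.
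\end{lemma}

\begin{proof}
Set $W=\sum_v\ord_v(\omega)E_v$. If $W\geq0$, then $\omega$ is logarithmic. Its residues are constants $c_v$, and $\sum c_vE_v$ is orthogonal to $L$ by Lemma \ref{lem:index}. Hence all $c_v$ vanish and $\omega$ is holomorphic, which we excluded.

So $W=W_+-W_-$, where $W_+\geq0$ and $W_->0$ have no common component. Applying (\ref{eq:neg}) to $W_-$ we find $v$ with $W_v<0$ and $(W,E_v)>0$. Then $H^0(\cO_{E_v}(-W))=0$, so $\omega$ is residue-free along $E_v$, and (\ref{eq:lead}) gives the order of $d\omega$.
\end{proof}

\subsection{Standard sheaves and duality}

By a \emph{standard sheaf} we mean a locally free sheaf
\[
\cG=\Omega^1_{\tX}(\log E_J)(-W),\qquad W\in L,\quad J\subset\cV,
\]
considered as a subsheaf of the meromorphic $1$-forms. With $I=\cV\setminus J$ there is an exact sequence
\begin{equation}\label{eq:std}
0\to\cG\to\cF(-W)\xrightarrow{\ \Res\ }\bigoplus_{v\in I}\cO_{E_v}(-W)\to0 .
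\end{equation}
The wedge product identifies $\mathcal{H}om(\cG,\Omega^2_{\tX})$ with the standard sheaf
\[
\cG^\perp=\Omega^1_{\tX}(\log E_J)(W-E_J).
\]
In particular $\cF(-W)^\perp=\cF(W-E)$.

Let $\cG_2\subset\cG_1$ be standard. The quotient $\cG_1/\cG_2$ is a module over $\cO_Y$ for some cycle $Y>0$. It has a locally free resolution of length one, so the support of any global section is a union of components of $E$. We have $\mathcal{E}xt^1(\cG_1/\cG_2,\Omega^2_{\tX})=\cG_2^\perp/\cG_1^\perp$, and Serre duality on $Y$ reads
\begin{equation}\label{eq:dual}
H^1(\cG_1/\cG_2)^*\cong H^0(\cG_2^\perp/\cG_1^\perp).
\end{equation}

For the rest of the article we fix a cycle $Z>0$, depending only on $\cT$, such that
\[
(Z,E_v)\leq-\max\{0,\,2g_v-2+\delta_v\}\quad\text{for all }v,
\]
and we put $Z'=Z+E$. Thus $\cF(Z)^\perp=\cF(-Z')$.

\begin{lemma}\label{lem:finite}
For every analytic structure, $H^0(\tX\setminus E,\Omega^1_{\tX})=H^0(\cF(Z))$ and $b^{1,1}=h^1(\cF(-E)/\cF(-Z'))$.
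\end{lemma}

\begin{proof}
We claim that $H^0(\cF(Z+Y)/\cF(Z))=0$ for all $Y\geq0$. If $Y>0$, choose $v$ as in (\ref{eq:neg}). For $W=-Z-Y$ both line bundles in (\ref{eq:res}) have negative degree. So we can replace $Y$ by $Y-E_v$, and the claim follows by induction. This gives the first statement. By (\ref{eq:dual}) and the theorem on formal functions it also gives $H^1(\cF(-Z'))=0$, which implies the second.
\end{proof}

\section{Working definition of generic analytic structures}

\subsection{The definition}

A \emph{deformation} of $\tX$ is a holomorphic submersion from a complex threefold to a disc, together with a relative simple normal crossing divisor which is proper over the disc, such that the germ of the central fibre along the divisor is $(\tX,E)$. The fibres $\tX_t$ have the same graph $\cT$, so they resolve normal singularities by \cite{Gr62}.

Consider the finitely many pairs of standard sheaves with
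\begin{equation}\label{eq:pairs}
\cF(-Z')\subset\cG_2\subset\cG_1\subset\cF(Z).
\end{equation}
In a deformation, the sheaves $\cG_1/\cG_2$ on the surfaces $\tX_t$ are the fibres of a coherent sheaf which is flat and has proper support over the disc. By Grauert's theorems \cite{Gr60}, $h^0(\tX_t,\cG_1/\cG_2)$ is upper semicontinuous in $t$. If it is constant near $t=0$, then every section on the central fibre extends to a holomorphic family of sections.

\begin{definition}\label{def:gen}
We call $\tX$ \emph{generic} if in every deformation of $\tX$ the numbers $h^0(\tX_t,\cG_1/\cG_2)$ are constant near $t=0$, for all pairs (\ref{eq:pairs}). A resolution of a Gorenstein singularity is \emph{generic among Gorenstein structures} if this holds in every deformation all of whose fibres resolve Gorenstein singularities.
\end{definition}

This follows the convention of \cite{NN2}, where one removes the jump loci of the relevant cohomology groups from the base of Laufer's complete deformation \cite{La}.

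\begin{lemma}\label{lem:exist}
Any $\tX$ can be made generic by passing finitely many times to an arbitrarily near fibre of a deformation. The same holds within Gorenstein structures.
\end{lemma}

\begin{proof}
Consider the sum of the numbers $h^0(\cG_1/\cG_2)$ over all pairs (\ref{eq:pairs}). If $\tX$ is not generic, then by semicontinuity this nonnegative integer is strictly smaller on arbitrarily near fibres of some deformation of the allowed kind.
\end{proof}

\subsection{Regluing}

Let $\gamma\subset E_v$ be a real analytic simple closed curve which avoids the singular points of $E$. It has a neighbourhood $N\subset\tX$ with coordinates $(x,z)$, where $x$ runs over an annulus and $z$ over a disc, such that $E\cap N=\{z=0\}$ and $\gamma=\{|x|=1,\ z=0\}$. This is clear for a small circle in a coordinate chart. In general it holds because an annulus in $E_v$ is a Stein submanifold with trivial normal bundle, and so it has a holomorphic tubular neighbourhood \cite{Siu}. We write $\bT$ for the torus $\{|x|=1,\ |z|=\epsilon\}$, with $\epsilon$ small.

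Let $\xi$ be a holomorphic vector field on $N$ tangent to $E$, and let $\varphi_t$ be its flow. Cut $\tX$ along $\{|x|=1\}$ and prolong both sides of the cut by a collar. The resulting surface $\widehat X$ contains two disjoint copies $N_+$ and $N_-$ of a thin neighbourhood of $\gamma$. Identifying $N_+$ with $N_-$ by $\varphi_t$, for small $t$ and after shrinking, we obtain a deformation of $\tX$. We call it the \emph{regluing by $\xi$}.

\begin{proposition}\label{prop:petri}
Let $\cG_2\subset\cG_1$ be standard sheaves, and assume that $h^0(\cG_1/\cG_2)$ is constant near $t=0$ in the regluing by $\xi$. Take sections $\omega\in H^0(\cG_1/\cG_2)$ and $\tau\in H^0(\cG_2^\perp/\cG_1^\perp)$, and denote arbitrary lifts of them to meromorphic forms near $\gamma$ by the same letters. Then
\[
\int_{\bT}\big(\omega(\xi)\,d\tau+\tau(\xi)\,d\omega\big)=0.
\]
\end{proposition}

\begin{proof}
The section $\omega$ extends to the family. Thus there are sections $\omega_t$ of $\cG_1/\cG_2$ on $\widehat X$, holomorphic in $t$, with $\omega_0=\omega$ and $\omega_t|_{N_+}=\varphi_t^*(\omega_t|_{N_-})$. Their derivative $\dot\omega$ at $t=0$ satisfies
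\[
\dot\omega|_{N_+}-\dot\omega|_{N_-}=L_\xi\omega ,
\]
where $L_\xi$ is the Lie derivative, which preserves standard sheaves. The product $\sigma=\dot\omega\wedge\tau$ is a well defined section of $\Omega^2(Y)/\Omega^2$ on $\widehat X$, for some cycle $Y$. It can be integrated over the two copies $\bT_\pm\subset N_\pm$ of $\bT$, since a holomorphic $2$-form has integral zero over them.

These two integrals are equal. Indeed, patch local meromorphic lifts of $\sigma$ by a partition of unity. The resulting $2$-form differs locally from a meromorphic lift by a smooth form, so its differential is smooth across $E$. Apply Stokes' theorem on the part of the boundary of an $\epsilon$-neighbourhood of the cut curve which is bounded by $\bT_+$ and $\bT_-$, and let $\epsilon\to0$.

Consequently $\int_{\bT}L_\xi\omega\wedge\tau=0$. By Cartan's formula
\[
L_\xi\omega\wedge\tau=d\big(\omega(\xi)\,\tau\big)-\omega(\xi)\,d\tau-\tau(\xi)\,d\omega ,
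\]
and the statement follows.
\end{proof}

\begin{corollary}\label{cor:petri}
Assume that $\tX$ is generic and that $\cG_2\subset\cG_1$ satisfy (\ref{eq:pairs}). Let $\omega$ and $\tau$ be local lifts, at a smooth point of $E$ lying on $E_v$, of global sections of $\cG_1/\cG_2$ and $\cG_2^\perp/\cG_1^\perp$ respectively. Then
\[
\ord_v(\omega\otimes d\tau+\tau\otimes d\omega)\geq1 .
\]
\end{corollary}

\begin{proof}
Let $\gamma$ be a small circle around the point. For $\xi_0=\partial_x$ or $\xi_0=z\partial_z$, write $\omega(\xi_0)\,d\tau+\tau(\xi_0)\,d\omega=f\,\frac{dz}{z}\wedge dx$. Apply Proposition \ref{prop:petri} to $\xi=x^iz^j\xi_0$, for all $i\in\Z$ and $j\geq0$. It shows that the coefficient of $x^{-i-1}z^{-j}$ in $f$ vanishes, so $f$ is divisible by $z$.
\end{proof}

\section{Cohomological invariants of generic singularities}

\subsection{The irregularity}

\begin{proof}[Proof of Theorem A]
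Let $\omega$ be a holomorphic $1$-form on $\tX\setminus E$. By Lemma \ref{lem:finite} it gives a section of $\cG_1/\cG_2$, where $\cG_1=\cF(Z)$ and $\cG_2=\cF(-Z')$. For this pair $\cG_2^\perp/\cG_1^\perp=\cG_1/\cG_2$, so we may take $\tau=\omega$ in Corollary \ref{cor:petri}. We get $\ord_v\omega+\ord_v d\omega\geq1$ for every $v$. By Lemma \ref{lem:pole}, $\omega$ extends to $\tX$.

Every negative definite graph is realised by a holomorphic plumbing, so the second statement follows from Lemma \ref{lem:exist}.
\end{proof}

\subsection{The Du Bois invariant}

We start with the Euler characteristics which appear in $\fb(\cT)$. For $l\geq0$ and $I\subset\cV$ set
\begin{equation}\label{eq:Phi}
\Phi(l,I)=(l,l+E)+\sum_{v\in I}\big(g_v-1+(l+E,E_v)\big).
\end{equation}
Then $\fb(\cT)=\max_{l,I}\Phi(l,I)$.

\begin{lemma}\label{lem:chi}
If $\cG=\Omega^1_{\tX}(\log E_{\cV\setminus I})(-E-l)$ with $l\geq0$, then $\chi(\cF(-E)/\cG)=-\Phi(l,I)$.
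\end{lemma}

\begin{proof}
The rank two bundle $\cF(-E)$ has determinant $\Omega^2_{\tX}(-E)$. By Riemann--Roch, its restriction to $l$ has Euler characteristic $2\chi(l)-(Z_K+E,l)=-(l,l+E)$. By (\ref{eq:std}), the Euler characteristic of $\cF(-E-l)/\cG$ is $\sum_{v\in I}\big(1-g_v-(l+E,E_v)\big)$.
\end{proof}

Next we describe how the two terms in Corollary \ref{cor:petri} can cancel.

\begin{lemma}\label{lem:cancel}
Let $\omega$ and $\tau$ be germs of $1$-forms with poles only on $E$, at a smooth point of $E$ lying on $E_v$. Assume that $\ord_v\omega=b$ and $\ord_v\tau=-a$ with $a\geq b\geq1$, and that $\ord_v(\omega\otimes d\tau+\tau\otimes d\omega)\geq1$. Let $(\theta,\rho)$ and $(\tilde\theta,\tilde\rho)$ be the leading coefficients of $\omega$ and $\tau$, as in (\ref{eq:lead}).

1) If one of the two forms is residue-free, then both are, and $a=b$.

2) If $a=b$, then $b\,(\tilde\rho\,\theta-\rho\,\tilde\theta)=(\rho\tilde\rho)'$.
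\end{lemma}

\begin{proof}
Since $b-a\leq0$, the coefficient of $z^{b-a}$ in $\omega\otimes d\tau+\tau\otimes d\omega$ vanishes. Its components along $dz/z$ and $dx$ give
\[
\tilde\rho\,(b\theta-\rho')=\rho\,(a\tilde\theta+\tilde\rho'),
\qquad
\tilde\theta\,(b\theta-\rho')=\theta\,(a\tilde\theta+\tilde\rho').
\]
Part 2) is the first equation. If $\rho=0$, then $\theta\neq0$, and the first equation gives $\tilde\rho=0$. In the same way $\tilde\rho=0$ implies $\rho=0$. When both vanish, the second equation is $(a-b)\theta\tilde\theta=0$, so $a=b$.
\end{proof}

Now we define the smallest standard sheaf which carries all sections of $\cF(-E)/\cF(-Z')$. Put $H=H^0(\cF(-E)/\cF(-Z'))$. Let $W$ be the largest cycle with $E\leq W\leq Z'$ such that every element of $H$ lies in $\cF(-W)/\cF(-Z')$. If $W_v<Z'_v$, then each $\omega\in H$ has a well defined restriction $\omega_v\in H^0(\cF(-W)|_{E_v})$. Set
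\[
I=\{v\ :\ W_v<Z'_v\ \text{ and }\ \Res_v\omega_v=0\text{ for all }\omega\in H\},\qquad J=\cV\setminus I,
\]
and $\cG=\Omega^1_{\tX}(\log E_J)(-W)$. By (\ref{eq:std}) we have $\cF(-Z')\subset\cG\subset\cF(-E)$ and
\begin{equation}\label{eq:H}
H=H^0(\cG/\cF(-Z')).
\end{equation}
The following vanishing is the main step in the proof of Theorem B.

\begin{theorem}\label{th:van}
If $\tX$ is generic, then $H^1(\cG/\cF(-Z'))=0$.
\end{theorem}

\begin{proof}
Choose a general element $\omega\in H$. For every $v$ with $W_v<Z'_v$ we have $\omega_v\neq0$, and $\rho_v:=\Res_v\omega_v$ is zero exactly when $v\in I$.

Assume that the statement is false. By (\ref{eq:dual}) there is a nonzero section $\tau$ of $\cF(Z)/\cG^\perp$, where $\cG^\perp=\Omega^1_{\tX}(\log E_J)(W-E_J)$. Its support is $E_S$ for a nonempty set $S\subset\cV$. If $W_v=Z'_v$, then $v\in J$, and $\cG^\perp=\cF(Z)$ at the general point of $E_v$. Hence $W_v<Z'_v$ for all $v\in S$.

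\medskip

\emph{Step 1: $S\subset J$, and $\tau$ is not residue-free along any $E_v$ with $v\in S$.}

\medskip

Take $v\in S$ and local lifts of $\omega$ and $\tau$ at a smooth point of $E$ on $E_v$. The lift of $\omega$ has order $b=W_v\geq1$. The lift of $\tau$ is not in $\cG^\perp$, while every form of order greater than $-W_v$ is. So it has order $-a$ with $a\geq b$. By Corollary \ref{cor:petri}, Lemma \ref{lem:cancel} applies.

If $v\in I$, then $\omega$ is residue-free. By the lemma the lift of $\tau$ is then residue-free of order $-W_v$, so it lies in $\cG^\perp$, a contradiction. Hence $v\in J$ and $\omega$ is not residue-free. By the lemma, neither is $\tau$.

\medskip

\emph{Step 2: along $E_S$, the order of the pole of $\tau$ equals the order of vanishing of $\omega$.}

\medskip

Since $S\subset J$, the order and the leading term of $\tau$ along $E_v$, for $v\in S$, do not depend on the lift. Define a cycle $P$ by $P_v=-\ord_v\tau$ for $v\in S$, and $P_v=(W-E_J)_v$ for $v\notin S$. All local lifts of $\tau$ lie in $\cF(P)$. For $v\in S$ we obtain a section $\tau_v\in H^0(\cF(P)|_{E_v})$, and $\tilde\rho_v:=\Res_v\tau_v\neq0$ by Step 1. We have
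\[
P-W=D-E_{J\setminus S},
\]
where $D\geq0$ is supported on $E_S$. For $v\in S$, the product $c_v=\rho_v\tilde\rho_v$ is a nonzero section of $\cO_{E_v}(P-W)$. Therefore
\[
(D,E_v)\geq(E_{J\setminus S},E_v)\geq0\qquad(v\in S).
\]
By (\ref{eq:neg}) we get $D=0$. It follows that $(E_{J\setminus S},E_v)=0$ for $v\in S$, so every vertex outside $S$ which is adjacent to $S$ belongs to $I$.

Thus the divisor $P-W$ is zero in a neighbourhood of $E_S$, and each $c_v$ is a nonzero constant. In particular $\rho_v$ and $\tilde\rho_v$ vanish nowhere on $E_v$. By part 2) of Lemma \ref{lem:cancel} we have $\omega_v\wedge\tau_v=0$. So $\tau_v=(\tilde\rho_v/\rho_v)\,\omega_v$ at every point of $E_v$, for all $v\in S$.

\medskip

\emph{Step 3: the index formula.}

\medskip

For $v\in S$ consider $\kappa_v=\omega_v/\rho_v\in H^0(\cF|_{E_v})$, which has $\Res_v\kappa_v=1$. At a point $p\in E_v\cap E_w$ we have $\Res_w\kappa_v(p)=\rho_w(p)/\rho_v(p)$. If $w\notin S$, then $w\in I$ and this number is zero. If $w\in S$, then the proportionality of $\tau_v(p)$ and $\omega_v(p)$ gives $\tilde\rho_w(p)/\tilde\rho_v(p)=\rho_w(p)/\rho_v(p)$, and hence
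\[
\big(\Res_w\kappa_v(p)\big)^2=c_w/c_v .
\]
Put $\lambda_v=|c_v|^{1/2}$ and $\lambda=\sum_{v\in S}\lambda_vE_v>0$. Lemma \ref{lem:index} and the triangle inequality yield
\[
-E_v^2\leq\sum_{w\in S,\ w\neq v}(E_v,E_w)\,\frac{\lambda_w}{\lambda_v}\qquad(v\in S).
\]
This says that $(\lambda,E_v)\geq0$ for all $v\in S$, which contradicts (\ref{eq:neg}).
\end{proof}

\begin{proof}[Proof of Theorem B]
First let the analytic structure be arbitrary, and let $\cG$ be any sheaf as in Lemma \ref{lem:chi}. Since $H^2(\cG)=0$,
\[
b^{1,1}\geq h^1(\cF(-E)/\cG)\geq-\chi(\cF(-E)/\cG)=\Phi(l,I).
\]
Hence $b^{1,1}\geq\fb(\cT)$.

Now let $\tX$ be generic, and let $\cG$ be the sheaf of Theorem \ref{th:van}. By that theorem and (\ref{eq:H}), $\dim H=\chi(\cG/\cF(-Z'))$. Lemmas \ref{lem:finite} and \ref{lem:chi} then give
\[
b^{1,1}=\dim H-\chi(\cF(-E)/\cF(-Z'))=-\chi(\cF(-E)/\cG)=\Phi(W-E,I)\leq\fb(\cT).\qedhere
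\]
\end{proof}

\section{Irregularity of generic Gorenstein singularities}

\subsection{Regluings which preserve the Gorenstein form}

In this section $\tX$ is the minimal good resolution of a Gorenstein singularity. Let $\nu$ be a nowhere vanishing holomorphic $2$-form on $\tX\setminus E$. Its order along $E_v$ is $k_v=1-(Z_K)_v$, and we have
\begin{equation}\label{eq:k}
k_v\leq1\qquad\text{for all }v.
\end{equation}
Indeed, for a rational double point $Z_K=0$. Otherwise $Z_K\geq E$ on the minimal resolution, and this inequality is preserved when we blow up a singular point of the reduced exceptional curve.

\begin{lemma}\label{lem:gor}
Assume that $\tX$ is generic among Gorenstein structures. Let $\omega$ be a holomorphic $1$-form on $\tX\setminus E$, and set $\eta=(d\omega/\nu)\,\omega$. Take $\gamma\subset E_v$, $N$ and $\bT$ as in section 3. Then
\[
\int_{\bT}\eta\wedge\psi=0
\]
for every closed meromorphic $1$-form $\psi$ on $N$ which has poles only on $E$ and satisfies $\ord_v\psi\geq k_v$.
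\end{lemma}

\begin{proof}
Define a vector field $\xi$ on $N$ by $\iota_\xi\nu=\psi$. The condition on the order says that $\xi$ is holomorphic and tangent to $E$. Since $L_\xi\nu=d\psi=0$, its flow preserves $\nu$. So in the regluing by $\xi$, every fibre carries a nowhere vanishing holomorphic $2$-form outside its exceptional curve, and it resolves a Gorenstein singularity.

Hence Proposition \ref{prop:petri} applies with $\cG_1=\cF(Z)$, $\cG_2=\cF(-Z')$ and $\tau=\omega$. It gives $\int_{\bT}\omega(\xi)\,d\omega=0$. Finally $\omega(\xi)\,d\omega=\eta(\xi)\,\nu=\eta\wedge\iota_\xi\nu$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume that a holomorphic $1$-form $\omega$ on $\tX\setminus E$ does not extend, and define $\eta$ as in Lemma \ref{lem:gor}. It is a holomorphic $1$-form on $\tX\setminus E$.

For any vertex $v$, apply the lemma to a small circle on $E_v$ and to $\psi=d(x^iz^j)$, with $i\in\Z$ and $j\geq k_v$. Integration by parts gives $\int_{\bT}x^iz^j\,d\eta=0$. Together with (\ref{eq:k}) this shows that
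\begin{equation}\label{eq:deta}
\ord_v d\eta\geq1-k_v\geq0\qquad\text{for all }v.
\end{equation}
By Lemma \ref{lem:pole}, $\eta$ is holomorphic on $\tX$.

Now apply Lemma \ref{lem:pole} to $\omega$. We get a vertex $v$ such that $\omega$ is residue-free along $E_v$ and $b=\ord_v\omega=\ord_v d\omega<0$. Then $\eta$ is residue-free along $E_v$, of order $2b-k_v$. If this number were nonzero, (\ref{eq:lead}) would give $\ord_v d\eta=2b-k_v<1-k_v$, contrary to (\ref{eq:deta}). So $k_v=2b<0$, and $\eta$ pulls back to a nonzero holomorphic $1$-form $\eta_v$ on the compact curve $E_v$.

Such a form has a nonzero period. Since simple closed curves generate $H_1(E_v,\Z)$, there is a real analytic simple closed curve $\gamma\subset E_v$, avoiding the singular points of $E$, with $\int_\gamma\eta_v\neq0$. The closed form $\psi=dz/z$ near $\gamma$ has order $0>k_v$, and
\[
\int_{\bT}\eta\wedge\frac{dz}{z}=\pm2\pi i\int_\gamma\eta_v\neq0 .
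\]
This contradicts Lemma \ref{lem:gor}, so $q=0$.

Popescu-Pampu \cite{PP} proved that every numerically Gorenstein normal surface singularity has the topological type of a Gorenstein one. The second statement follows from this and Lemma \ref{lem:exist}.
\end{proof}

\section{Corollaries of the main results}

\subsection{The question of Bass}

We use the following result of Corti\~nas, Haesemeyer, Walker and Weibel. It is their Theorem 1.1, combined with the description of $cdh$ cohomology in terms of a resolution given in their section 2.

\begin{theorem}[\cite{CHWW}]\label{th:CHWW}
Let $R$ be a ring of type $\cT$, and let $\tX$ be a good resolution of the corresponding complex singularity. Then $K_0(R)=K_0(R[t])$ if and only if $b^{1,1}=0$. If this holds, then $K_0(R)=K_0(R[t_1,t_2])$ if and only if $h^1(\cO_{\tX}(-E))=0$.
\end{theorem}

\begin{proof}[Proof of Theorem D]
If a ring as in part 1) exists, then $0\leq\fb(\cT)\leq b^{1,1}=0$ by Theorem B and Theorem \ref{th:CHWW}.

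Conversely, assume that $\fb(\cT)=0$. By Theorem B there is a complex singularity with graph $\cT$ and $b^{1,1}=0$. Isolated singularities are algebraic \cite{Ar69}, so it is a point of an irreducible normal affine surface which is smooth elsewhere. Spread out this surface, the point and the resolution over a variety $B$ defined over $\overline{\Q}$. After shrinking $B$, all geometric fibres are irreducible normal surfaces, smooth outside the marked point and resolved with graph $\cT$. By Lemma \ref{lem:finite} and GAGA, $b^{1,1}$ is the $h^1$ of the fibres of a flat family of coherent sheaves with proper support. By semicontinuity it vanishes on a dense open subset of $B$. A $\overline{\Q}$-point of this subset gives a ring of type $\cT$ with $b^{1,1}=0$, which proves part 1).

If the link is a rational homology sphere, then $h^1(\cO_E)=0$, so $h^1(\cO_{\tX}(-E))=p_g$. By Artin's criterion \cite{Ar66}, $p_g$ vanishes exactly when $\cT$ is rational. So part 2) follows from part 1) and Theorem \ref{th:CHWW}.
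\end{proof}

\subsection{Examples}

\begin{example}
Let $E$ be a smooth curve of genus $g$ with $E^2=-d$. For $l=jE$, the expression in the definition of $\fb(\cT)$ is $-dj(j+1)+\max\{0,\,g-1-(j+1)d\}$, which is largest at $j=0$. So the generic singularity has $q=0$ and $b^{1,1}=\max\{0,\,g-1-d\}$. In contrast, for a cone over $E$ both invariants are at least $\sum_{j\geq1}\max\{0,\,g-1-jd\}$.

For an arbitrary graph, taking $l=0$ shows that $b^{1,1}>0$ for every analytic structure as soon as some vertex satisfies $g_v+\delta_v+E_v^2\geq2$.
\end{example}

\begin{example}
For $n\geq3$, let $\cT_n$ be the star-shaped graph of rational curves with a central vertex $0$ of self-intersection $-n$ and with $n+1$ legs, each a chain of $n-1$ curves of self-intersection $-2$. It is negative definite because $n>(n+1)(n-1)/n$. We show that $\fb(\cT_n)=0$.

Fix $l\geq0$ and $I\subset\cV$. Put $x=l+E_I$ and $y=l+E$, so that $\Phi(l,I)=(x,y)-|I|$. Let $t=l_0$, and let $e=1$ if $0\in I$ and $e=0$ otherwise. Add to the end of each leg an auxiliary vertex with $x=y=0$. Each leg then has $n$ edges, and we write $\Delta$ for the difference along an edge. Expanding the intersection form gives
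\[
\Phi(l,I)=t(t+1+e)-\sum_{\text{legs}}C,\qquad
C=|I\cap\text{leg}|+\sum_{\text{edges of the leg}}\Delta x\,\Delta y .
\]
Set $m=(x+y)/2$, so that $m_0=t+(1+e)/2$. On an edge, $\Delta x\,\Delta y$ equals $(\Delta m)^2$ if $\Delta m$ is an integer, and $(\Delta m)^2-\frac14$ otherwise. In the two cases it is at least $|\Delta m|$ and $|\Delta m|-\frac12$ respectively. A leg has at most $2|I\cap\text{leg}|+1+e$ edges of the second kind. Using the triangle inequality and the Cauchy--Schwarz inequality we get
\[
C\geq t\qquad\text{and}\qquad C\geq\frac{m_0^2}{n}-\frac12 .
\]
If $t\leq n-1$, the first bound gives $\Phi\leq t(t+e-n)\leq0$. If $t\geq n$, the second bound and $t(t+1+e)\leq m_0^2$ give $\Phi\leq-m_0^2/n+(n+1)/2\leq0$. Hence $\fb(\cT_n)=0$.

The cycle $l$ with coefficient $n$ at the centre and coefficients $n-1,\dots,1$ along each leg has $1-\chi(l)=(n-1)(n-2)/2$. Since $p_g\geq h^1(\cO_l)\geq1-\chi(l)$, the graph is not rational. By Theorem D, each $\cT_n$ supports a counterexample to the question of Bass, and the geometric genera of these counterexamples tend to infinity.
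\end{example}

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, Su una congettura di Petri, \emph{Comment. Math. Helv.} \textbf{56} (1981), 1--38.

\bibitem{Ar66} M. Artin, On isolated rational singularities of surfaces, \emph{Amer. J. Math.} \textbf{88} (1966), 129--136.

\bibitem{Ar69} M. Artin, Algebraic approximation of structures over complete local rings, \emph{Publ. Math. IH\'ES} \textbf{36} (1969), 23--58.

\bibitem{Bass} H. Bass, Some problems in ``classical'' algebraic $K$-theory, in \emph{Algebraic $K$-theory II}, Lecture Notes in Math. \textbf{342}, Springer, 1973, 3--73.

\bibitem{Cam} C. Camacho, Quadratic forms and holomorphic foliations on singular surfaces, \emph{Math. Ann.} \textbf{282} (1988), 177--184.

\bibitem{CS} C. Camacho and P. Sad, Invariant varieties through singularities of holomorphic vector fields, \emph{Ann. of Math.} \textbf{115} (1982), 579--595.

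\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel, A negative answer to a question of Bass, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 1187--1200; arXiv:1004.3829.

\bibitem{Gr60} H. Grauert, Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen, \emph{Publ. Math. IH\'ES} \textbf{5} (1960), 5--64.

\bibitem{Gr62} H. Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, \emph{Math. Ann.} \textbf{146} (1962), 331--368.

\bibitem{La} H. B. Laufer, Deformations of resolutions of two-dimensional singularities, \emph{Rice Univ. Studies} \textbf{59} (1973), no. 1, 53--96.

\bibitem{Nagy} J. Nagy, Invariants of relatively generic structures on normal surface singularities, arXiv:1910.03275.

\bibitem{NN2} J. Nagy and A. N\'emethi, The Abel map for surface singularities II. Generic analytic structure, \emph{Adv. Math.} \textbf{371} (2020), 107268; arXiv:1809.03744.

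\bibitem{NNm} J. Nagy and A. N\'emethi, The multiplicity of generic normal surface singularities, arXiv:2005.10867.

\bibitem{PP} P. Popescu-Pampu, Numerically Gorenstein surface singularities are homeomorphic to Gorenstein ones, \emph{Duke Math. J.} \textbf{159} (2011), 539--559; arXiv:0911.5090.

\bibitem{Siu} Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, \emph{Invent. Math.} \textbf{38} (1976), 89--100.

\bibitem{St} J. H. M. Steenbrink, Du Bois invariants of isolated complete intersection singularities, \emph{Ann. Inst. Fourier} \textbf{47} (1997), 1367--1377.

\bibitem{SvS} D. van Straten and J. Steenbrink, Extendability of holomorphic differential forms near isolated hypersurface singularities, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{55} (1985), 97--110.

\bibitem{Wahl} J. M. Wahl, A characterization of quasi-homogeneous Gorenstein surface singularities, \emph{Compositio Math.} \textbf{55} (1985), 269--288.

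\bibitem{Yau} S. S.-T. Yau, Various numerical invariants for isolated singularities, \emph{Amer. J. Math.} \textbf{104} (1982), 1063--1100.

\end{thebibliography}

\end{document}
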